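# Commutator subgroups of braid groups and superpositions of algebraic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider formulas for a root of the general polynomial of degree $n\ge5$ built from rational operations and any number of algebraic functions of $d$ variables. If the formula branches only along the discriminant, then $d\ge\lfloor n/2\rfloor-1$. Lin proved a bound of this kind for formulas without division. We also show that every formula, with no assumption on its branching, has an extraneous branch hypersurface through all polynomials with a root of multiplicity $2d+4$. The proofs rest on a property shared by all non-trivial homomorphisms from the commutator subgroup of the braid group to finite groups.

## Introduction

We write $\mathbf B_n$ for the braid group with standard generators $\sigma_1,\dots,\sigma_{n-1}$, and $\mathbf B'_n$ for its commutator subgroup. We identify $\mathbb C^n$ with the space of polynomials
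$$x^n+a_1x^{n-1}+\dots+a_n. \tag{1}$$
Let $K=\mathbb C(a_1,\dots,a_n)$, let $\delta\in K$ be the discriminant, and let $D=\{\delta=0\}$. Then $\pi_1(\mathbb C^n\setminus D)=\mathbf B_n$.

A *formula in functions of $d$ variables* is a tower of fields
$$K=K_0\subset K_1\subset\dots\subset K_s,\qquad K_j=K_{j-1}(y_j), \tag{2}$$
where $y_j$ is algebraic over $\mathbb C(f_{j1},\dots,f_{jd_j})$ for some $f_{ji}\in K_{j-1}$ and $d_j\le d$. The formula *expresses* the elements of $K_s$. It *solves* (1) if it expresses a root of (1). The extension $K_s/K$ ramifies over a hypersurface in $\mathbb C^n$. We call the union of its components other than $D$ the *extraneous branch locus* of the formula.

The least $d$ for which some formula solves (1) is the resolvent degree $\operatorname{RD}(n)$. The algebraic form of Hilbert's 13th problem asks for its value; see [6]. Reichstein and Scavia [12] recently proved that $\operatorname{RD}(n)\le n-\sqrt n$, but no $n$ is known for which $\operatorname{RD}(n)>1$.

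Lower bounds are known for restricted classes of formulas. For formulas with a single algebraic function, Buhler and Reichstein [3] proved $d\ge\lfloor n/2\rfloor$. Arnold [1] and Lin [9, 10] studied superpositions of *entire* algebraic functions, in which division is forbidden. Lin's theorem [10] says that a root of (1), $n\ge4$, cannot be a branch of such a superposition of functions of fewer than $n-1$ variables whose discriminant set is $D$.

This problem was Lin's reason for asking about homomorphisms of $\mathbf B_n$ and $\mathbf B'_n$. The homomorphisms $\mathbf B'_n\to\mathbf B_n$ were classified by Kordek and Margalit [8] and by Orevkov [11]. The irreducible homomorphisms $\mathbf B_n\to\mathbf B_m$, $n\ge5$, were classified by De Pool, Huxford, Minahan and Schillewaert [5]. These results apply to algebraic functions whose values stay finite and distinct off $D$. When poles and collisions of branches are allowed, only the permutation monodromy remains, and one has to deal with all finite quotients of $\mathbf B'_n$ at once.

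Our first result allows division, collisions of branches, and any number of auxiliary functions.

**Theorem 1.1.** *Let $n\ge5$. If a formula in functions of $d$ variables solves (1) and has empty extraneous branch locus, then*
$$d\ge\lfloor n/2\rfloor-1.$$
*The same bound holds for any formula with empty extraneous branch locus which expresses an algebraic function lying in none of the fields $K(\sqrt[k]{\delta})$.*

**Corollary 1.2.** *Without extraneous branching, the general sextic cannot be solved in functions of one variable, and the general equation of degree $n\ge8$ cannot be solved in functions of two variables.*

The first assertion is Hilbert's sextic conjecture for this class of formulas. In fact the assumption on branching is needed only at one point, which gives a statement about arbitrary formulas.

**Theorem 1.3.** *Let $d\ge1$ and $n\ge2d+4$. If a formula in functions of $d$ variables solves (1), then its extraneous branch locus contains every polynomial having a root of multiplicity at least $2d+4$.*

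**Corollary 1.4.** *Suppose that a formula in functions of $d$ variables solves (1), and that the equation of its extraneous branch locus involves only $a_1,\dots,a_l$, where $1\le l\le n-4$. Then $d\ge\lfloor(n-l+1)/2\rfloor-1$.*

For example, the equations for a Tschirnhaus substitution of degree $k$ which removes the first $r$ coefficients involve only $a_1,\dots,a_{kr}$. Corollary 1.4 permits all the accessory irrationalities needed to solve them.

We deduce these statements from a topological one, which also permits some functions with arbitrary branching. A *topological formula* is a tower of connected finite coverings
$$X_s\to\dots\to X_1\to X_0=\mathbb C^n\setminus Z, \tag{3}$$
where $Z$ is a closed analytic hypersurface and each $X_j\to X_{j-1}$ is a component of a covering induced, by a continuous map, from a finite covering of a CW-complex of dimension $\le d_j$. Fix a hypersurface $B$ with $D\subset B\subset Z$. The $j$-th step is called *ordinary* if $X_j$ is a component of the pull-back to $X_{j-1}$ of a finite covering of $\mathbb C^n\setminus B$.

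**Theorem 1.5.** *Suppose that $B$ coincides with $D$ near a polynomial $P$ which has one root of multiplicity $m\ge5$ and no other multiple roots. Let $Y$ be a connected finite covering of $\mathbb C^n\setminus B$ whose local monodromy group at $P$ is non-abelian. If $X_s\to X_0$ factors through the restriction of $Y$ to $X_0$, then*
$$d+e\ge\lfloor m/2\rfloor-1,$$
*where $d$ is the maximum of $d_j$ over the ordinary steps (zero if there are none), and $e$ is the sum of $d_j$ over the other steps.*

The group-theoretic part of the proof is in §2 and the topological part is in §3. All the statements above are proved in §4.

**Remark 1.6.** These results do not solve Hilbert's 13th problem. They give no lower bound for $\operatorname{RD}(n)$ itself, since a formula may contain many functions with extraneous branching through every polynomial with a root of high multiplicity. For $n=7$, Theorem 1.1 gives only $d\ge2$. Its linear order of growth is correct, since $d=n$ always suffices, but we do not claim that the constant $1/2$ is optimal.

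## 2. Homomorphisms of $\mathbf B'_m$ to finite groups

In this section $m\ge5$ and $r=\lfloor m/2\rfloor$. We set $[x,y]=xyx^{-1}y^{-1}$. Recall that $\mathbf B'_m$ consists of the braids with exponent sum zero. The first half of the following lemma is classical; see [7].

**Lemma 2.1.** *The group $\mathbf B'_m$ is the normal closure in $\mathbf B'_m$ of $c=\sigma_1\sigma_3^{-1}$. If $m\ge6$, it is also the normal closure in $\mathbf B'_m$ of $w=[\sigma_1\sigma_3,\sigma_2]$.*

*Proof.* The braid $c$ commutes with $\sigma_1$, and $w$ commutes with $\sigma_5$. Hence a braid conjugating $c$ or $w$ can be adjusted to have exponent sum zero. So the normal closures in $\mathbf B'_m$ and in $\mathbf B_m$ coincide, and it suffices to show that each of the relations $c=1$ and $w=1$ makes $\mathbf B_m$ cyclic.

If $\sigma_3$ and $\sigma_4$ commute in a quotient of $\mathbf B_m$, the braid relation makes them equal. All pairs $(\sigma_i,\sigma_{i+1})$ are conjugate, so this quotient is cyclic.

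If $c=1$, then $\sigma_3=\sigma_1$ commutes with $\sigma_4$. If $w=1$, then
$$\sigma_2^{-1}\sigma_3\sigma_2=\sigma_3\sigma_2\sigma_3^{-1}=\sigma_1^{-1}\sigma_2\sigma_1.$$
Thus $\sigma_3\in\langle\sigma_1,\sigma_2\rangle$, and again $\sigma_3$ commutes with $\sigma_4$. ∎

We identify $\mathbb Z^r$ with a subgroup of $\mathbf B_m$ by sending the basis vector $\varepsilon_j$ to $\sigma_{2j-1}$. Let
$$A=\mathbb Z^r\cap\mathbf B'_m=\{x\in\mathbb Z^r\mid x_1+\dots+x_r=0\}.$$
The next proof uses the fact that conjugation realizes every permutation of the $\varepsilon_j$. This idea comes from the totally symmetric sets of Kordek and Margalit [8].

**Proposition 2.2.** *Let $\psi$ be a non-trivial homomorphism from $\mathbf B'_m$ to a finite group. Then $\psi(A)$ cannot be generated by fewer than $r-1$ elements.*

*Proof.* Let $k$ be the order of $\psi(c)$. By Lemma 2.1 we have $k>1$, which settles the case $r=2$. Assume that $r\ge3$, and let $N=A\cap\ker\psi$.

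Conjugation by
$$\sigma_{2j}\sigma_{2j-1}\sigma_{2j+1}\sigma_{2j}\,\sigma_1^{-4}\in\mathbf B'_m$$
exchanges $\varepsilon_j$ and $\varepsilon_{j+1}$ and fixes the other basis vectors. Hence $N$ is invariant under permutations of the coordinates, and $\psi(\varepsilon_i-\varepsilon_j)$ has order $k$ for all $i\ne j$.

Subtracting from $x\in N$ its image under the transposition $(i\,j)$, we obtain
$$(x_i-x_j)(\varepsilon_i-\varepsilon_j)\in N.$$
Therefore all coordinates of $x$ are congruent modulo $k$. Their common residue defines a homomorphism $\chi:N\to\mathbb Z/k$.

Suppose that $\chi(x)=1$ for some $x\in N$. After adding multiples of $k(\varepsilon_1-\varepsilon_3)$ and $k(\varepsilon_2-\varepsilon_3)$, we may assume that $x_1=x_2=1$. Then $x=\sigma_1\sigma_3z$ with $z\in\langle\sigma_5,\sigma_7,\dots\rangle$, whence
$$w=[x,\sigma_2\sigma_5^{-1}]\in\ker\psi.$$
By Lemma 2.1, this contradicts the non-triviality of $\psi$.

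Thus $\chi$ is not surjective, and its image lies in $p\mathbb Z/k\mathbb Z$ for some prime $p$ dividing $k$. Every coordinate of every element of $N$ is then divisible by $p$, that is, $N\subset pA$. So $\psi(A)=A/N$ maps onto $A/pA\cong(\mathbb Z/p)^{r-1}$. ∎

We have not assumed that $\psi$ extends to $\mathbf B_m$. This matters because the homomorphism arising in §4 need not extend.

## 3. Coverings over tori

The use of small tori to bound the number of variables of a single algebraic function is due to Burda [4]; see also [2]. We prove the facts that we need.

**Lemma 3.1.** *Let $T$ be a torus. Suppose that a finite covering of $T$ is a union of components of a covering induced from a finite covering of a CW-complex $W$ of dimension $\le d$. Then its monodromy is trivial on a direct summand of $\pi_1(T)$ of corank $\le d$.*

*Proof.* It suffices to treat the whole induced covering, and we may assume that $W$ is connected. Let $G$ be the image of $\pi_1(T)$ in the monodromy group of the covering of $W$. Let $W'\to W$ be the covering corresponding to the preimage of $G$ in $\pi_1(W)$. The map $T\to W$ lifts to $W'$.

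Let $g$ be the least number of generators of the finite abelian group $G$. Then $G$ maps onto $(\mathbb Z/p)^g$ for some prime $p$. This gives $g$ classes in $H^1(W';\mathbb F_p)$ whose pull-backs to $T$ are linearly independent. Since $H^*(T;\mathbb F_p)$ is an exterior algebra, their product is non-zero. Hence $g\le\dim W'\le d$.

Put the kernel of $\pi_1(T)\to G$ in Smith normal form. Exactly $g$ invariant factors differ from $1$. The basis vectors corresponding to the other invariant factors span the required summand. ∎

Let $P$ be as in Theorem 1.5. Choose small disjoint discs centred at its distinct roots. Let $U$ be the set of polynomials having $m$ roots in the disc around the multiple root and one root in each other disc. Then $U\setminus D$ is the product of the configuration space of $m$ points in a disc with $n-m$ discs. Thus $\pi_1(U\setminus D)\cong\mathbf B_m$. We take the discs so small that $U\cap B=U\cap D$. The local monodromy group of $Y$ at $P$ is the image of this fundamental group.

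**Lemma 3.2.** *For any analytic hypersurface $Z\supset D$, there is a map $(S^1)^r\to U\setminus Z$ which induces the embedding $\mathbb Z^r\subset\mathbf B_m$ of §2, for a suitable identification of $\pi_1(U\setminus D)$ with $\mathbf B_m$.*

*Proof.* Consider the polynomials
$$P_{z,b}(x)=\prod_{j=1}^r\big((x-b_j)^2-z_j\big)\prod_{j=r+1}^{n-r}(x-b_j).$$
Choose $b^0$ with distinct coordinates so that $P_{0,b^0}\in U$ and $b^0_1,\dots,b^0_{m-r}$ lie in this order on a diameter of the disc around the multiple root. The displayed factors are pairwise coprime, so $(z,b)$ are local holomorphic coordinates on $\mathbb C^n$ near $P_{0,b^0}$.

Let $F(z,b)$ be a local equation of $Z$. Fix $b$ close to $b^0$ such that $F(z,b)$ is not identically zero in $z$. Choose positive weights $\omega_1,\dots,\omega_r$ which are linearly independent over $\mathbb Q$. The Taylor series of $F(z,b)$ in $z$ has a unique monomial of least weight. For small $\eta>0$, this monomial dominates the sum of all the others on the torus
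$$|z_j|=\eta^{\omega_j},\qquad j=1,\dots,r.$$
Hence this torus lies in $U\setminus Z$.

When $z_j$ makes one turn, the roots $b_j\pm\sqrt{z_j}$ make a half-turn and the other roots stay fixed. This braid is $\sigma_{2j-1}$. ∎

**Lemma 3.3.** *A formula (2) defines a topological formula (3) with the same numbers $d_j$, in which $X_j$ has function field $K_j$. If the branch locus of $K_s/K$ lies in an algebraic hypersurface $B\supset D$, then $Z$ can be chosen to contain $B$, and all steps are ordinary.*

*Proof.* Let $W_j$ be a smooth affine variety with function field $\mathbb C(f_{j1},\dots,f_{jd_j})$. Shrink it so that the minimal polynomial of $y_j$ over this field defines a finite unramified covering of $W_j$. By the Andreotti–Frankel theorem, a smooth affine variety of complex dimension $\le d_j$ has the homotopy type of a CW-complex of dimension $\le d_j$.

Let $X_j$ be the normalization of $\mathbb C^n\setminus Z$ in $K_j$. For a sufficiently large algebraic hypersurface $Z$, all the maps $X_j\to X_0$ are unramified and all the rational maps $X_{j-1}\dashrightarrow W_j$ are regular. Then $X_j$ is a component of the covering of $X_{j-1}$ induced from $W_j$.

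Under the last assumption, $X_j\to X_0$ extends to a covering of $\mathbb C^n\setminus B$. Since $X_j$ is a component of $X_{j-1}\times_{X_0}X_j$, the $j$-th step is ordinary. ∎

## 4. Proofs of the theorems

*Proof of Theorem 1.5.* Take the torus of Lemma 3.2 and a base point on it. The inclusions induce homomorphisms
$$\tau:\mathbb Z^r\to\pi_1(X_0),\qquad \rho:\pi_1(X_0)\to\pi_1(\mathbb C^n\setminus B),\qquad \iota:\mathbf B_m\to\pi_1(\mathbb C^n\setminus B).$$
Here $\rho$ is surjective and $\rho\tau=\iota|_{\mathbb Z^r}$.

Since the local monodromy group of $Y$ is non-abelian, $\iota(\mathbf B'_m)$ moves some point $y$ in the fibre of $Y$ over the base point. The restriction of $Y$ to $X_0$ is connected, so $X_s$ maps onto it. Choose the base point of $X_s$ over $y$. The tower then corresponds to a chain of subgroups of finite index
$$\pi_1(X_0)=H_0\supset H_1\supset\dots\supset H_s.$$
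Set $\bar H_j=\rho(H_j)$. The group $\bar H_0$ contains $\iota(\mathbf B'_m)$. The group $\bar H_s$ does not, because it fixes $y$. Let $i$ be the least index such that $\iota(\mathbf B'_m)\not\subset\bar H_i$. The action on cosets gives a non-trivial homomorphism
$$\psi:\mathbf B'_m\to\operatorname{Sym}(\bar H_{i-1}/\bar H_i). \tag{4}$$

We construct direct summands $A=A_0\supset A_1\supset\dots\supset A_i$ of $A$ with $\tau(A_j)\subset H_j$. Suppose that $A_{j-1}$ has been constructed.

*Case 1. The $j$-th step is ordinary and $j<i$.* Then $H_j=H_{j-1}\cap\rho^{-1}(L)$ for some subgroup $L$ of $\pi_1(\mathbb C^n\setminus B)$. By the choice of $i$,
$$\rho\tau(A_{j-1})\subset\iota(\mathbf B'_m)\subset\bar H_j\subset L.$$
Hence $\tau(A_{j-1})\subset H_j$, and we set $A_j=A_{j-1}$.

*Case 2. The $j$-th step is not ordinary, or $j=i$.* The subtorus of $(S^1)^r$ with fundamental group $A_{j-1}$ lifts to $X_{j-1}$. Apply Lemma 3.1 to the covering of this subtorus induced from $X_j\to X_{j-1}$. We obtain a direct summand $A_j$ of $A_{j-1}$, of corank at most $d_j$, such that $\tau(A_j)$ acts trivially on $H_{j-1}/H_j$. In particular, $\tau(A_j)\subset H_j$.

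At most one ordinary step falls under Case 2. Therefore $A/A_i$ is free abelian of rank at most $d+e$.

The map $H_{i-1}/H_i\to\bar H_{i-1}/\bar H_i$ is surjective and equivariant, and $\tau(A_i)$ acts trivially on its source. So $A_i$ lies in the kernel of (4), and $\psi(A)$ is generated by at most $d+e$ elements. Proposition 2.2 now gives $d+e\ge\lfloor m/2\rfloor-1$. ∎

*Proof of Theorem 1.1.* Let $u\in K_s$. The field $K(u)$ defines a connected finite covering $Y$ of $\mathbb C^n\setminus D$. Take $B=D$ and $P=x^n$. Rescaling the roots shows that $\pi_1(U\setminus D)\to\pi_1(\mathbb C^n\setminus D)$ is an isomorphism. So the local monodromy group of $Y$ at $P$ is its whole monodromy group.

If this group is abelian, the monodromy factors through the exponent sum, which is the winding number of $\delta$. In this case $u\in K(\sqrt[k]{\delta})$ for some $k$. Otherwise, Lemma 3.3 and Theorem 1.5 with $m=n$ and $e=0$ give the required bound. A root of (1) falls under the second case, since its monodromy group is $\mathbf S_n$. ∎

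*Proof of Theorem 1.3.* Let $E$ be the extraneous branch locus. Suppose that some polynomial outside $E$ has a root of multiplicity at least $m$, where $m\ge5$. Since $E$ is closed, a small perturbation gives a polynomial $P\notin E$ with one root of multiplicity exactly $m$ and no other multiple roots.

Take $B=D\cup E$, and let $Y$ be the covering defined by a root of (1). Its local monodromy group at $P$ is $\mathbf S_m$. By Lemma 3.3 and Theorem 1.5,
$$d\ge\lfloor m/2\rfloor-1. \tag{5}$$
For $m=2d+4$ this is impossible. ∎

*Proof of Corollary 1.4.* Let $m=n-l+1\ge5$, and consider the polynomials
$$(x-b_1)^m(x-b_2)\cdots(x-b_l).$$
The first $l$ power sums of their roots are $mb_1^j+b_2^j+\dots+b_l^j$, $j=1,\dots,l$. The Jacobian of these functions is a non-zero multiple of the Vandermonde determinant, so they are algebraically independent. By Newton's identities, the coefficients $a_1,\dots,a_l$ are also algebraically independent on this family. Hence the family is not contained in the extraneous branch locus, and (5) applies. ∎

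Corollary 1.2 is Theorem 1.1 for $n=6$ and for $n\ge8$.
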